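\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\FF{\mathbb{F}}
\newcommand{\cp}{\mathbf{CP}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\om}{\omega}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\itg}{\mathrm{int}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\Emb}{Emb}
\newcommand{\IEmb}{\Im\!\Emb}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\BSymp}{BSymp}
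\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\BPU}{BPU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spaces of at most eight symplectic balls]{Spaces of at most eight symplectic balls in the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\leq 8$, we compare the space of $n$ disjoint symplectic balls of given capacities in $\cp^2$ with the variety of configurations of $n$ points whose blow-up is K\"ahler in the corresponding class. The two spaces always have the same integral homology. They are homotopy equivalent if $n\leq 6$ or if the variety is simply connected. This proves a conjecture of Anjos, K\k{e}dra and Pinsonnault for five and six balls, and proves it after one suspension for seven and eight. We also find the homotopy type of the symplectomorphism group of the monotone cubic surface, and the symplectic Torelli group of the monotone del Pezzo surface of degree two.
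\end{abstract}

\subjclass[2010]{Primary 53D35; Secondary 57R17, 57S05, 14J26}
\keywords{Spaces of symplectic embeddings; configuration spaces; del Pezzo surfaces}

\maketitle
\tableofcontents

\section{Introduction}

\paragraph{\bf Background.}
Let $B(c)\subset\C^2$ be the closed ball of capacity $c=\pi r^2$, and scale the Fubini--Study form $\om_{FS}$ so that lines have area $1$. Given $\bc=(c_1\geq\dots\geq c_n)$, let $\IEmb_n(\bc,\cp^2)$ be the space of symplectic embeddings of $B(c_1)\sqcup\dots\sqcup B(c_n)$ into $\cp^2$, modulo reparametrizations of each ball. We call $\bc$ \emph{admissible} if this space is non-empty. McDuff and Polterovich~\cite{MP} related admissibility to K\"ahler classes on blow-ups of the plane, and McDuff~\cite{McD} showed that the space is connected.

Using the framework of~\cite{LP}, its homotopy type was found by Pinsonnault~\cite{P} for $n\leq2$ and by Anjos, K\k{e}dra and Pinsonnault~\cite{AKP1} for $n\leq 4$. In these cases it is that of a union of strata of the ordered configuration space $\Conf_n(\cp^2)$. Conjecture~1.7 of~\cite{AKP1} predicts the same for all $n\leq 8$, the strata being defined by the position of the points relative to rational curves. The same authors recently proved, for every $n$, that one obtains all of $\Conf_n(\cp^2)$ when $\sum c_i<1$~\cite{AKP2}. For $n\geq5$, the only other case known to us is that of five large balls, which follows from the work of Evans~\cite{Ev} on the monotone five-point blow-up.

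\paragraph{\bf Main results.}
Let $F_{\bc}\subset\Conf_n(\cp^2)$ be the set of configurations $p$ such that
\[
\deg C>\sum_i c_i\mult_{p_i}C\qquad\text{for every irreducible curve } C\subset\cp^2 .
\]
For $n\leq 8$ and admissible $\bc$, the only curves to be tested are lines through at least three of the points, conics through at least six, and cubics through all eight with a double point at one of them. So $F_{\bc}$ is a Zariski open union of strata, as in the conjecture. For $n\leq4$ it is the space found in~\cite{AKP1}. Throughout the paper, homotopy equivalences are meant in the weak sense.

\begin{theorem}\label{T:balls}
Let $n\leq 8$ and let $\bc$ be admissible. There is a map
\[
\Psi_{\bc}\colon F_{\bc}\to\IEmb_n(\bc,\cp^2)
\]
with the following properties.
\begin{enumerate}[label=(\roman*)]
\item It induces an isomorphism on integral homology. Hence it identifies the cohomology rings, and its suspension is a homotopy equivalence.
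\item It is bijective on $\pi_1$ and surjective on $\pi_2$, except possibly when $n=8$ and $c_6+c_7+c_8\geq1$.
\item It is a homotopy equivalence if $n\leq 6$. It is also one for $n=7,8$ whenever $F_{\bc}$ is simply connected, for instance when $c_1+c_2+c_3<1$.
\end{enumerate}
\end{theorem}

\begin{remark}
This falls short of the full conjecture. For $n=7,8$ and $\pi_1(F_{\bc})\neq1$, we do not know whether $\Psi_{\bc}$ is a homotopy equivalence. The exception in (ii) is a single chamber, in which $F_{\bc}$ consists of the configurations in general position.
\end{remark}

Let $X_n=\cp^2\#\,n\overline{\cp}{}^2$, and let $\Symp_h$ denote the group of symplectomorphisms acting trivially on homology. For $4\leq n\leq 8$, let $Y_n$ be the quotient by $\PGL(3,\C)$ of the space of $n$ points in general position. This is the moduli space of marked del Pezzo surfaces of degree $9-n$.

\begin{theorem}\label{T:monotone}
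Give $X_n$ its monotone symplectic form. The classifying map $Y_n\to\BSymp_h(X_n)$ is
\begin{enumerate}[label=(\roman*)]
\item a homotopy equivalence for $n=6$, and the components of $\Symp(X_6)$ are contractible;
\item bijective on $\pi_1$ for $n=7$, so that $\pi_0\Symp_h(X_7)\cong\pi_1(Y_7)$;
\item an isomorphism on integral homology for $n=7,8$.
\end{enumerate}
\end{theorem}

The induced map on fundamental groups was studied by Seidel~\cite{Se}, and the case $n\leq5$ is due to Evans~\cite{Ev}. Li, Li and Wu~\cite{LLW} computed the Torelli groups of positive rational surfaces of types $\mathbb A$ and $\mathbb D$; the surfaces above are of type $\mathbb E$. Both theorems come from a comparison between complex and almost complex structures, whose homological part reads as follows.

\begin{theorem}\label{T:intro}
Let $\om$ be any symplectic form on $X_n$, $n\leq 8$. The homotopy orbit of the action of $\Symp_h(X_n,\om)$ on the space of compatible integrable complex structures maps to $\BSymp_h(X_n,\om)$ by an integral homology isomorphism.
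\end{theorem}

The full statement is Theorem~\ref{T:main}. Comparisons of this kind go back to Abreu, Granja and Kitchloo~\cite{AGK}. There, and in~\cite{AKP1}, the strata are described through transitive group actions and their stabilizers. We instead blow down one exceptional curve, which identifies a stratum with an open subset of a bundle over a stratum of a smaller surface. The curve is chosen anew for each stratum and need not come from one of the balls. Birational changes of model are used in a similar spirit by Golla and Starkston~\cite{GS}.

\paragraph{\bf Organization of the paper.}
Section~\ref{S:setting} replaces balls by points and almost complex structures. It ends with the statement of Theorem~\ref{T:main} and the deduction of the results above. Section~\ref{S:six} treats $n\leq 6$. Section~\ref{S:curves} finds the curves to be blown down, and Section~\ref{S:homology} uses them to compare homology. Section~\ref{S:pi1} deals with $\pi_1$ and $\pi_2$.

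\section{Symplectic balls and almost complex structures}\label{S:setting}

\subsection{General setting}
Let $X$ be the manifold underlying a del Pezzo surface, that is, $S^2\times S^2$ or $X_n$ with $0\leq n\leq8$. Let $K$ be its canonical class, and identify $H^2$ with $H_2$. A \emph{root} is a class $\alpha$ with $\alpha^2=-2$ and $K\cdot\alpha=0$. An \emph{exceptional class} satisfies $E^2=K\cdot E=-1$. Let $\mu_0\subset H_2(X;\Z)$ be the monoid of effective classes of the del Pezzo surface. It is finitely generated and contains $-K$, and $-K$ is positive on $\mu_0\setminus0$. By Riemann--Roch,
\begin{equation}\label{E:RR}
A^2\geq K\cdot A\quad\Longrightarrow\quad A\in\mu_0\ \text{ or }\ K-A\in\mu_0 .
\end{equation}
See~\cite[Chapter 8]{Do} for these facts. Let $\mA(X)$ be the space of almost complex structures with canonical class $K$ that are tamed by some symplectic form. The generators of $\mu_0$ have non-zero Gromov invariants, so every class in $\mu_0$ is represented by a $J$-holomorphic cycle for every $J\in\mA(X)$; see~\cite{LL,Zh}.

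Let $p\in\Conf_k(X)$ with $0\leq k<K^2$, and let $\tX$ be the $k$-fold blow-up of $X$. We keep the symbols $K$ and $\mu_0$ for $\tX$. The \emph{curves of the pair $(J,p)$} are the exceptional classes $E_1,\dots,E_k$ and the classes
\[
[C]-\sum_i(\mult_{p_i}C)\,E_i\in H_2(\tX;\Z),
\]
where $C$ is an irreducible $J$-holomorphic curve in $X$. By the local theory of such curves \cite[Appendix E]{MS}, distinct curves intersect non-negatively, and each satisfies $C^2+K\cdot C\geq-2$. If $J$ is integrable near $p$, these are the irreducible curves of its blow-up.

\begin{definition}
The \emph{type} $\mu(J,p)$ is the monoid generated by the curves of $(J,p)$. A curve is \emph{special} if $K\cdot C\geq0$, and \emph{negative} if $C^2<0$. For $k=0$ we write $\mu(J)$.
\end{definition}

\begin{lemma}\label{L:types}
Let $\mu=\mu(J,p)$.
\begin{enumerate}
\item $\mu_0\subset\mu$.
\item If $0\neq W\in\mu$ and $W^2+K\cdot W\geq0$, then $-K\cdot W\geq K^2$, with equality only if $W=-K$.
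\item Special curves satisfy $C^2+K\cdot C=-2$. They are finite in number, and together with $\mu_0$ they generate $\mu$. Only finitely many types are contained in $\mu$.
\item The negative curves are the indecomposable elements of $\mu$ of negative square.
\item All pairs close to $(J,p)$, for the H\"older $C^{1/2}$ topology on $J$, have type contained in $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\om$ tames $J$ and $\epsilon$ is small, the class $[\om]-\epsilon\sum E_i$ is positive on $\mu\setminus0$ by the monotonicity formula. The constants in that formula depend only on a H\"older norm of $J$, so multiplicities are upper semicontinuous under $C^{1/2}$ convergence. Together with Gromov compactness~\cite{IS}, this shows that for a fixed class $A$ the condition $A\in\mu(J,p)$ is $C^{1/2}$-closed.

(1) Interpolate between $J$ and a constant structure on shrinking balls around $p$. This gives structures that are integrable near $p$ and tend to $J$ in $C^{1/2}$. Their blow-ups lie in $\mA(\tX)$, so their types contain $\mu_0$.

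(2) By~\eqref{E:RR}, either $K+W$ or $-W$ lies in $\mu_0$. Since $W$ and $-W$ cannot both lie in $\mu$, the first holds. Now pair $K+W$ with $-K$.

(3) The equality follows from (2). A curve with $K\cdot C<0$ satisfies $C^2\geq K\cdot C$, so it lies in $\mu_0$ by~\eqref{E:RR}. A special curve with $K\cdot C=0$ is a root. One with $K\cdot C>0$ is a component of every cycle representing $-K$. In particular, a special curve of any type contained in $\mu$ is a root or a summand of $-K$ in $\mu$, and there are finitely many of these.

(4) If a negative curve $C$ is written as a sum of curves, then $C$ is one of the terms, because $C^2<0$. The other terms add up to zero, so there are none. The converse is clear.

(5) A special curve of a nearby pair is a root or a component of an anticanonical cycle. Its area is thus bounded, and it belongs to a finite set of classes. Apply the closedness above to those classes of this set that are not in $\mu$.
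\end{proof}

\begin{lemma}\label{L:point}
Suppose that $K^2\geq2$ on $\tX$, and add a point $x$ to $p$, with exceptional class $E$. The special curves of $(J,p,x)$ are the special curves of $(J,p)$ missing $x$, the classes $C-E$ where $C$ is a negative curve through $x$, and possibly, if $K^2=2$, the class $-K-2E$.
\end{lemma}

\begin{proof}
Let $C$ have multiplicity $m$ at $x$, and put $d=-K\cdot C$. Then $C-mE$ is special if and only if $d\leq m$. Adjunction and the Hodge index theorem give
\[
d-2+m(m-1)\leq C^2\leq d^2/K^2 .
\]
If $d\leq 0$ then $C^2=d-2$, so $m\leq1$. If $d=1$ then $C^2=-1$ and $m\leq 1$. If $2\leq d\leq m$, then $d=m=K^2=C^2=2$, and so $C=-K$.
\end{proof}

For admissible $\bc$, the class $a_{\bc}=L-\sum c_iE_i$, where $L$ is the class of a line, is symplectic on $X_n$. It is therefore positive on $\mu_0\setminus 0$. Adding points one at a time, Lemma~\ref{L:point} gives the list of test curves stated in the Introduction.

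\subsection{Taming forms}

\begin{lemma}\label{L:cone}
Let $J\in\mA(X)$ and $b_2(X)\geq3$. The real cone spanned by $\mu(J)$ is spanned by the negative curves. Their union is connected and contains an exceptional curve.
\end{lemma}

\begin{proof}
The cone is polyhedral. It contains the forward cone, that is, the component of $\{A^2>0\}$ containing $-K$. Since the latter is round, the extremal rays have negative square. As $-K$ is a non-negative combination of negative curves, one of these has $K\cdot C<0$ and is exceptional. A taming class $a$ is interior to the cone, so it is a combination of all the negative curves with positive coefficients. If their union were disconnected, we would get $a=A+B$ with $A\cdot B=0$, $A^2=a\cdot A>0$ and $B^2>0$. This contradicts $b^+=1$.
\end{proof}

The next result is Zhang's Nakai--Moishezon theorem~\cite{Zh} in its tamed form \cite[Section 2]{AKP2}. We recall how it follows from tame inflation~\cite{CPP}. That lemma says that if $\om$ tames $J$ and $C$ is an embedded $J$-holomorphic curve, then $[\om]+t[C]$ contains a taming form for every $t\geq0$ such that this class is positive on $C$.

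\begin{proposition}\label{P:NM}
If $J\in\mA(X)$ and a real class $a$ is positive on $\mu(J)\setminus0$, then $a$ contains a form taming $J$.
\end{proposition}

\begin{proof}
The cone of $\mu(J)$ is spanned by embedded curves $C_i$. This is Lemma~\ref{L:cone} if $b_2\geq3$; otherwise take a line, or a fiber and a section of least square. The class $a$ is interior to the dual cone. It is therefore in the forward cone, and so interior to the cone itself. Thus, for a taming form $\om$ and large $N$, we have $Na=[\om]+\sum t_i[C_i]$ with $t_i\geq0$. Approximate the segment from $[\om]$ to $Na$ by small steps in the directions $[C_i]$, staying in the open dual cone, and inflate at each step.
\end{proof}

We also need a variant of the blow-down construction of~\cite{MP}.

\begin{lemma}\label{L:down}
Let $\widetilde J$ be the blow-up of an almost complex structure $J$ on $X$ at the centers of holomorphic charts $\phi_i$. Suppose $\widetilde J$ is tamed by a form in the class $a-\sum c_iE_i$. Then for all small $\lambda>0$, the class $a$ contains a form that tames $J$ and makes each map $z\mapsto\phi_i(\lambda z)$ symplectic near $B(c_i)$. If such a form exists for one value of $\lambda$, then one exists for each smaller value.
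\end{lemma}

\begin{proof}
We work near one exceptional sphere $\Sigma$ and drop the index. Since taming is an open condition, we may choose a taming form $\widetilde\om$ that gives $\Sigma$ an area $c'>c$. Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. For a suitable function $f$ on $\cp^1$, the potential
\[
\varphi(z)=c'\log|z|^2+f([z])+|z|^2
\]
defines a K\"ahler form $\rho$ near $\Sigma$ with the same pullback to $\Sigma$ as $\widetilde\om$. Then $\widetilde\om-\rho=d\beta$ with $\beta=O(|z|)$. Choose a cut-off function $\chi$, equal to $1$ near $\Sigma$, with $|z||d\chi|$ uniformly small. The form
\[
\widetilde\om-d(\chi\beta)=(1-\chi)\widetilde\om+\chi\rho-d\chi\wedge\beta
\]
tames $\widetilde J$ and equals $dd^c\varphi$ on some set $0<|z|\leq r$.

Fix $c<c''<c'$. Let $g$ be a function with $g',g''>0$ that equals $\pi e^t$ near $\{\pi e^t\leq c\}$ and is $c''t+O(1)$ as $t\to\infty$. Put
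\[
\psi(z)=g(\log|z/\lambda|^2)+c''\log\lambda^2-N .
\]
For $N$ large and then $\lambda$ small, we have $\psi<\varphi$ on $|z|=r$ and $\psi>\varphi$ near $\lambda B(c)$. A regularized maximum of $\varphi$ and $\psi$ is a potential for the required form. For the last assertion, change the radial potential $\pi|z|^2$ on a slightly larger ball into one that agrees, up to a constant, with a given larger multiple of it near the smaller ball. This is possible with a convex function of $\log|z|^2$, since the slope has to increase from $c$ to a value above $c$.
\end{proof}

\subsection{Homotopy orbits and blow-ups}
Let $\mD$ be the group of diffeomorphisms of $X$ acting trivially on homology. Using a metrizable model of $\mathrm E\mD$, define the homotopy orbits
\[
\mM(X,k)=\big(\mA(X)\times\Conf_k(X)\big)_{h\mD},\qquad \mM(X)=\mM(X,0).
\]
The integrable part of a subset $\mP$ is denoted by $\mP^{\itg}$. Up to homotopy, a map from a compact manifold to $\mM(X,k)$ is a smooth family of pairs $(J,p)$ on an $X$-bundle with trivialized homology. The same holds for $\mM(X,k)^{\itg}$ by Kuranishi's theorem, as rational surfaces are unobstructed.

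Call a set $\fo$ of submonoids of $H_2(\tX;\Z)$ \emph{open} if it contains all submonoids of its members. The pairs with type in $\fo$ form a subspace $\mM(X,k)_{\fo}$, which is open by Lemma~\ref{L:types}. When $\fo$ consists of the monoids on whose non-zero elements a class $a$ is positive, we use the subscript $a$.

Let $\om$ be a symplectic form on $X$ with canonical class $K$, and let $a=[\om]$. The forms in the class $a$ make up one orbit of $\mD$ \cite[Section 2.2]{ALLP}. For $J$ in $\mM(X)_a$, those taming $J$ form a convex set, which is non-empty by Proposition~\ref{P:NM}. If $J$ is integrable, the same is true of the K\"ahler forms. Hence
\begin{equation}\label{E:BSymp}
\mM(X)_a\simeq\BSymp_h(X,\om),\qquad \mM(X)^{\itg}_a\simeq\mJ^{\itg}(\om)_{h\Symp_h(X,\om)},
\end{equation}
where $\mJ^{\itg}(\om)$ is the space of compatible integrable structures.

\begin{proposition}\label{P:blowup}
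Let $\fo$ be open, and let $\fo'\subset\fo$ consist of the monoids in which no $E_i$ is a sum of two non-zero elements. There is a homotopy equivalence of pairs, natural in $\fo$,
\[
\big(\mM(X,k)_{\fo},\,\mM(X,k)_{\fo}^{\itg}\big)\simeq\big(\mM(\tX)_{\fo'},\,\mM(\tX)_{\fo'}^{\itg}\big).
\]
\end{proposition}

\begin{proof}
Fix $k$ disjoint charts in $X$. Take the structures that are standard on their $\epsilon$-balls, and form the homotopy orbit under the elements of $\mD$ that are unitary on these balls. Let $\mM^{\ch}$ be the direct limit as $\epsilon\to0$. It classifies pairs $(J,p)$ with germs of holomorphic charts at $p$, modulo $\U(2)^k$. Forgetting the charts and blowing up give maps
\[
\mM(X,k)_{\fo}\longleftarrow\mM^{\ch}_{\fo}\longrightarrow\mM(\tX)_{\fo'}
\]
that preserve types and integrability. For each map, we must show that a family over a disc, lifted over the boundary, can be lifted after a deformation that fixes the boundary.

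Consider the first map. Modulo $\U(2)$, the germs of smooth charts with complex linear derivative at the center form a contractible space. So the given charts extend over the disc as charts of this kind. The structure $J$ agrees with that of the chart at the center, and we interpolate between the two on a ball of radius $\epsilon$. This deformation is $O(\epsilon)$ in $C^0$, bounded in $C^1$, and constant over the boundary. For small $\epsilon$ it keeps $J$ tamed, and by Lemma~\ref{L:types}(5) it keeps the type in $\fo$.

For the second map, the classes $E_i$ are represented by disjoint embedded spheres, which vary smoothly~\cite{HLS}. Use germs of embeddings of $\mathcal O(-1)$ whose derivative is complex linear along the zero section. Modulo $\U(2)$ these again form a contractible space, and the same interpolation makes the structure standard near the spheres. We can then blow down. The result is tamed by Lemma~\ref{L:down} and is rational. It is thus diffeomorphic to $X$, compatibly with the identification of homology~\cite{Wa}.

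For integrable families no deformation is needed. Holomorphic charts and holomorphic contractions exist locally in the parameters, by the Newlander--Nirenberg theorem and by~\cite{Ko}, and the space of holomorphic germs retracts onto $\GL(2,\C)$.
\end{proof}

\subsection{From balls to points}
Let $\mJ$ be the space of $\om_{FS}$-tame almost complex structures on $\cp^2$, and let $J_0$ be the standard one. For an open $\fo$, put
\[
\mF_{\fo}=\{(J,p)\in\mJ\times\Conf_n(\cp^2)\mid\mu(J,p)\in\fo\},\qquad F_{\fo}=\{p\mid(J_0,p)\in\mF_{\fo}\}.
\]
When $\fo$ is defined by $a_{\bc}$, the second space is $F_{\bc}$, and we denote the first by $\mF_{\bc}$. As in~\eqref{E:BSymp}, we have $\mM(\cp^2,n)_{\fo}\simeq(\mF_{\fo})_{h\Symp(\cp^2)}$. Its integrable part is $(F_{\fo})_{h\PU(3)}$, because families of complex projective planes are locally trivial. By Gromov's theorem $\PU(3)\simeq\Symp(\cp^2)$~\cite{Gr}, we get a homotopy fibration of pairs
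\begin{equation}\label{E:fibration}
(\mF_{\fo},F_{\fo})\to\big(\mM(\cp^2,n)_{\fo},\,\mM(\cp^2,n)_{\fo}^{\itg}\big)\to\BPU(3).
\end{equation}
The two pairs therefore have the same relative homotopy groups. Since the base is simply connected, the Serre spectral sequence shows that one pair is acyclic if and only if the other is.

\begin{proposition}\label{P:balls}
For $n\leq8$ and admissible $\bc$, we have $\IEmb_n(\bc,\cp^2)\simeq\mF_{\bc}$.
\end{proposition}

\begin{proof}
Let $\mG$ be the space of pairs $(J,\iota)$, where $J\in\mJ$ and $\iota$ is an embedding of the balls, taken modulo $\U(2)^n$, that is symplectic and holomorphic near the closed balls. The choice of $J$ is contractible, and $\Symp(B(c))\simeq\U(2)$ \cite[Section 2.1]{AKP1}. So $\mG\simeq\IEmb_n(\bc,\cp^2)$. By Lelong's inequality, $(J,\iota)\mapsto(J,\iota(0))$ maps $\mG$ to $\mF_{\bc}$. It suffices to prove that this is an equivalence on homotopy orbits under $\Symp(\cp^2)$.

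The homotopy orbit of $\mG$ classifies triples $(J,\om,\iota)$, where $\om$ is now any taming form in the class $L$. Taking germs at the centers maps it to $\mM^{\ch}_{a_{\bc}}$, and by the previous proof we only have to show that this map is an equivalence.

Take a family $(J,\phi)$ in $\mM^{\ch}_{a_{\bc}}$ over a disc, lifted over the boundary. For each parameter and each $\lambda$, the forms in the conclusion of Lemma~\ref{L:down} make up a convex set. By Proposition~\ref{P:NM} and that lemma, it is non-empty for small $\lambda$. Over the boundary it is non-empty for all $\lambda\leq1$. A form in this set extends to nearby parameters and nearby values of $\lambda$. By compactness and a partition of unity, we can therefore rescale the charts down to a uniform small $\lambda$, carrying the boundary lift along, and then extend the lift over the disc.
\end{proof}

We define $\Psi_{\bc}$ as the inclusion $F_{\bc}\subset\mF_{\bc}$ followed by this equivalence.

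\subsection{The comparison theorem and the proofs of Theorems \ref{T:balls}, \ref{T:monotone} and \ref{T:intro}}

\begin{theorem}\label{T:main}
Let $\fo$ be open.
\begin{enumerate}[label=(\alph*)]
\item For $n\leq 6$, the inclusion $F_{\fo}\subset\mF_{\fo}$ is a homotopy equivalence.
\item For every $X$, the inclusion $\mM(X)^{\itg}_{\fo}\subset\mM(X)_{\fo}$ is an isomorphism on integral homology.
\item The inclusion in (b) is $2$-connected if $X=X_7$, or if $X=X_8$ and $\fo$ contains $\mu_0+\N\alpha$ for some root $\alpha$.
\end{enumerate}
\end{theorem}

The three parts are proved in Sections~\ref{S:six}, \ref{S:homology} and~\ref{S:pi1}.

\begin{proof}[Proof of Theorem~\ref{T:balls}]
Part (i) follows from (b), Proposition~\ref{P:blowup} and~\eqref{E:fibration}. For $n\leq6$, everything follows from (a). For $n=7,8$, part (ii) follows from (c), where for $n=8$ we take $\alpha=L-E_6-E_7-E_8$.

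In the chamber excluded from (ii), we have $F_{\bc}\cong\PGL(3,\C)\times Y_8$, which is not simply connected. So if $F_{\bc}$ is simply connected, (ii) applies, and Whitehead's theorem shows that $\Psi_{\bc}$ is a homotopy equivalence. Finally, suppose $c_1+c_2+c_3<1$. Then the inequality defining $F_{\bc}$ can fail only for lines through at least four points and conics through at least seven. The complement of $F_{\bc}$ in $(\cp^2)^n$ thus has complex codimension at least two, and $F_{\bc}$ is simply connected.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:monotone} and~\ref{T:intro}]
After a diffeomorphism, any symplectic form on $X_n$ has canonical class $K$~\cite{LL}. So Theorem~\ref{T:intro} follows from (b) and~\eqref{E:BSymp}. The only type on which $-K$ is positive is $\mu_0$. Hence Proposition~\ref{P:blowup} identifies $\mM(X_n)_{-K}$ with $\mM(\cp^2,n)_{-K}$, whose integrable part is $Y_n$. Now apply (a), (b) and (c). The components of $\Symp(X_6)$ are contractible because $Y_6$ is aspherical~\cite{ACT}.
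\end{proof}

\section{Configurations of at most six points}\label{S:six}

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
The Cayley transform identifies $\mJ$ with a convex open subset of a Fr\'echet space, with $J_0$ at the origin. Let $B$ be its intersection with a finite-dimensional linear subspace, and let $M=\mF_{\fo}\cap(B\times\Conf_n(\cp^2))$. Since $\mF_{\fo}$ is open, any map of a finite polyhedral pair into $(\mF_{\fo},F_{\fo})$ can be deformed into some such $(M,F_{\fo})$. It therefore suffices to show that $F_{\fo}\subset M$ is a homotopy equivalence.

For a type $\mu$ on $k\leq6$ points, let $M_\mu\subset B\times\Conf_k(\cp^2)$ be the set of pairs of that type. We claim that $M_\mu$ is a submanifold, and that $M_\mu\to B$ is a composition of smooth fiber bundles. This is clear for $k=0$. Suppose it holds for a type $\mu'$ on $k\leq5$ points.

Apart from the $E_i$, the negative curves of $\mu'$ are the lines through at least two of the points and, if $k=5$ and no three are collinear, the conic through all five. They depend smoothly on the point of $M_{\mu'}$ by automatic regularity~\cite{HLS}. They are pairwise transverse, and the conic meets the lines only at marked points. Three of the lines cannot meet at an unmarked point, since that would require six marked points. So, after the real oriented blow-up of the marked points, these curves form a smooth family of neat submanifolds in general position. By Ehresmann's theorem the family is locally trivial over $M_{\mu'}$.

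By Lemma~\ref{L:point}, a type $\mu$ on $k+1$ points amounts to a type $\mu'$ together with the set of negative curves through the last point. Hence $M_\mu$ is a smooth bundle over $M_{\mu'}$, which proves the claim.

Since $B$ is contractible, the fiber $F_{\fo}$ of $M\to B$ meets each stratum $M_\mu$ transversally, in a subspace whose inclusion is a homotopy equivalence. Order the finitely many types compatibly with inclusion. Each stratum is then closed in the open set formed by it and its predecessors. This open set is the homotopy pushout of the stratum and of the union of its predecessors along the normal sphere bundle. By transversality, its intersection with $F_{\fo}$ is the pushout of the restricted diagram. The result follows by induction.
\end{proof}

The argument stops at seven points because three lines through six marked points may become concurrent.

\section{Exceptional curves meeting few special curves}\label{S:curves}

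In this section $J\in\mA(X)$ and $b_2(X)\geq3$. All negative curves are embedded spheres.

\subsection{Good exceptional curves}

\begin{definition}
An exceptional curve is \emph{good} if it meets at most two special curves, each with intersection number one, and these are disjoint from each other.
\end{definition}

\begin{lemma}\label{L:bad}
If an exceptional curve $E$ is not good, then one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item $K^2=1$, and $-K$ equals $E+Z_1$ or $E+Z_1+Z_2$ for curves $Z_i$ of square $-2$. In this case all special curves are roots.
\item $K^2\leq2$, and $E$ meets at least three special curves. It meets each once, and they are pairwise disjoint.
\end{enumerate}
Only finitely many types have an exceptional curve that is not good.
\end{lemma}

\begin{proof}
Let $Z_1,Z_2,\dots$ be the special curves meeting $E$. If $E\cdot Z_1\geq2$, put $W=E+Z_1$. Otherwise, if two of them meet, say $Z_1$ and $Z_2$, put $W=E+Z_1+Z_2$. In both cases $W^2+K\cdot W\geq0$ and $-K\cdot W\leq1$. Lemma~\ref{L:types}(2) gives $K^2=1$, $W=-K$ and $K\cdot Z_i=0$. Then $-K$ is non-negative on every curve, which gives (A).

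In the remaining case put $W=2E+Z_1+Z_2+Z_3$. Then $W^2+K\cdot W=0$, so
\begin{equation}\label{E:W}
K^2\leq-K\cdot W=2-K\cdot(Z_1+Z_2+Z_3),
\end{equation}
which gives (B).

It remains to confine the special curves in case (B) to a finite set of classes. If $W=-K$, they all satisfy $K\cdot C\leq1$, and this suffices. Otherwise~\eqref{E:W} shows that $Z_1,Z_2,Z_3$ are roots. Then $W$ belongs to a finite set, is non-negative on all curves, and has $W^2=-K\cdot W=2$. A curve with $K\cdot C>0$ is a component of an anticanonical cycle, so $0\leq W\cdot C\leq2$. As $W^\perp$ is negative definite, the equation $C^2+K\cdot C=-2$ has finitely many such solutions.
\end{proof}

\subsection{An obstruction from cyclic covers}
The following lemma is a form of the branched cover obstruction that Ruberman and Starkston~\cite{RS} applied to the Fano plane. We write $e$ for the Euler characteristic.

\begin{lemma}\label{L:cover}
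Let $Z\subset X$ be a disjoint union of chains of $(-2)$-spheres, and let $q$ be a prime. Suppose that the kernel of $H_2(Z;\FF_q)\to H_2(X;\FF_q)$ is spanned by one element, which is non-zero on every connected component of $Z$. Let $\chi\colon H_1(X\setminus Z)\to\C^*$ be the dual character of order $q$. Let $Z'\subset X\setminus Z$ be a union of $r$ embedded $J$-holomorphic spheres with non-degenerate intersection matrix. If $\chi$ is trivial on $Z'$, then $r\leq e(X)-e(Z)$.
\end{lemma}

\begin{proof}
Let $V$ be the complement of a regular neighborhood of $Z$. By duality, $H^1(V;\FF_q)$ is the kernel in the statement, so it has dimension one. The $\chi$-twisted cellular complex of $V$ is defined over $\Z[\zeta]$, where $\zeta=e^{2\pi i/q}$, and it reduces modulo $1-\zeta$ to the untwisted complex over $\FF_q$. Under this reduction the rank of $\partial_2$ cannot grow, and the rank of $\partial_1$ drops by one. Thus $H_1(V;\chi)=0$.

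The boundary of $V$ consists of lens spaces on which $\chi$ is non-trivial, so it is $\chi$-acyclic. By Poincar\'e duality, $H_*(V;\chi)$ is concentrated in degree two, where its dimension is $e(V)=e(X)-e(Z)$. A trivialization of $\chi$ over $Z'$ gives $r$ classes in $H_2(V;\chi)$ whose twisted intersection matrix is that of $Z'$. They are therefore independent.
\end{proof}

\begin{corollary}\label{C:cover}
\leavevmode
\begin{enumerate}
\item For $n=7,8$, the manifold $X_n$ does not contain $n$ disjoint $J$-holomorphic $(-2)$-spheres.
\item Suppose $X_7$ contains curves forming a configuration $Z$ of type $3A_2$, and two exceptional curves $C_1,C_2$ disjoint from $Z$ with $C_1\cdot C_2=2$. Then $C_1$ and $C_2$ meet in two distinct points. In any family in which these curves persist, the two points can be ordered continuously.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The spheres would span a sublattice of index $8$, respectively $16$, in the even lattice $K^\perp$. The non-zero cosets are represented by half-sums of $4$ or $8$ of the spheres. So some four of them satisfy the hypothesis of Lemma~\ref{L:cover} with $q=2$. Taking the others as $Z'$ gives $n-4\leq(n+3)-8$, which is false.

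(2) The classes $C_1,C_2$ span a lattice of determinant $-3$. Its orthogonal complement is even and contains the lattice of $Z$, of determinant $27$, with index $3$. A vector of $(A_2^*)^3$ with $s$ non-integral components has norm $2s/3$ modulo $2$, so evenness forces $s=0$ or $3$. Hence Lemma~\ref{L:cover} applies with $q=3$. As $e(X_7)-e(Z)=1$, the character $\chi$ is non-trivial on $C_1\cup C_2$. This union is then not simply connected, so the intersection points are distinct.

Order them so that $\chi$ takes the value $e^{2\pi i/3}$ on the loop that runs from the first to the second in $C_1$ and back in $C_2$. Since $\chi$ is fixed by a choice in homology, this order varies continuously.
\end{proof}

\subsection{Existence of good curves}

\begin{proposition}\label{P:good}
Either $J$ has a good exceptional curve, or $X=X_8$ and the special curves are roots forming a configuration of type $4A_2$.
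\end{proposition}

\begin{proof}
Suppose that no exceptional curve is good. By Lemmas~\ref{L:cone} and~\ref{L:bad}, we have $K^2\leq2$.

\emph{Case 1: $K^2=2$, or some curve has $K\cdot C>0$.} All exceptional curves are then of kind (B). We first find a decomposition
\begin{equation}\label{E:fiber}
-K=\Phi+\Gamma,\qquad\Phi=Z_1+2E+Z_2,
\end{equation}
where $E$ is exceptional, $Z_1$ and $Z_2$ are disjoint roots meeting $E$, and $\Gamma$ is a sum of special curves. If $K^2=2$, equality holds in~\eqref{E:W}, and we take $\Gamma=Z_3$. If $K^2=1$, choose a shortest chain of negative curves $E,Z_3,\dots,C$ from an exceptional curve to a curve with $K\cdot C>0$. Let $\Gamma=Z_3+\dots+C$, and let $Z_1,Z_2$ be two other special curves meeting $E$. The class $W=2E+Z_1+Z_2+\Gamma$ satisfies $W^2+K\cdot W\geq0$ and $-K\cdot W\leq1$. By Lemma~\ref{L:types}(2), we get $W=-K$ and $K\cdot Z_1=K\cdot Z_2=0$.

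The class $\Phi$ is non-negative on all curves, with $\Phi^2=0$ and $K\cdot\Phi=-2$. Call a curve \emph{vertical} if it is orthogonal to $\Phi$. By~\eqref{E:fiber}, a special curve outside $\Gamma$ is a vertical root disjoint from $\Gamma$. A vertical exceptional curve $E'$ has $\Gamma\cdot E'=1$, so it meets two such roots $Z',Z''$. The class $Z'+2E'+Z''$ is isotropic and orthogonal to $\Phi$, so it equals $\Phi$. In particular, the chain $Z'\cup E'\cup Z''$ is disjoint from all other vertical curves.

There are $2(8-K^2)$ exceptional classes $A$ orthogonal to $\Phi$, and for each of them $\Phi-A$ is exceptional too. Represent $A$ and $\Phi-A$ by cycles. Their sum is a reducible vertical cycle in the class $\Phi$, so it contains an exceptional curve $E'$. The part of it supported on the chain of $E'$ is orthogonal to all three curves of that chain. This part is thus a positive multiple of $Z'+2E'+Z''$, and so it is the whole cycle. It follows that $A$ is one of
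\[
E',\qquad E'+Z',\qquad E'+Z'',\qquad E'+Z'+Z''.
\]
Each chain accounts for four classes, so there are $(8-K^2)/2$ chains. For $K^2=1$ this is absurd. For $K^2=2$, the three chains and $Z_3$ give seven disjoint $(-2)$-spheres, contrary to Corollary~\ref{C:cover}.

\emph{Case 2: $K^2=1$ and all special curves are roots.} Give $K^\perp$ the positive form $\langle u,v\rangle=-u\cdot v$, which makes it the lattice $E_8$. The special curves are the simple roots of a subsystem $R$. The exceptional classes are $E_\alpha=-K-\alpha$ with $\alpha$ a root, and $E_\alpha\cdot Z=\langle\alpha,Z\rangle$ for special $Z$.

If $\alpha$ is dominant for $R$, then $E_\alpha$ is a curve. Indeed, a cycle representing it consists of special curves and one curve $A$ with $K\cdot A=-1$. This $A$ is exceptional or equal to $-K$. Dominance gives $E_\alpha\cdot A<0$, which forces $A=E_\alpha$.

Suppose that some $v\neq0$ is orthogonal to $R$. Since $E_8$ has covering radius $1$ and its Voronoi cell is cut out by the roots~\cite{CS}, there is a root $\alpha$ with $\langle\alpha,v\rangle\geq|v|$. Using the Weyl group of $R$, we may take $\alpha$ dominant. Its projection to the span of $R$ has squared length at most $1$. But this squared length is $2$ if $E_\alpha$ is of kind (A), and at least $3/2$ if it is of kind (B). So $E_\alpha$ is good, a contradiction.

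Thus $R$ has rank $8$. If $\alpha$ is the highest root of a component other than $A_1$ or $A_2$, the extended Dynkin diagram shows that $E_\alpha$ is good. The only rank $8$ subsystems of $E_8$ with all components $A_1$ or $A_2$ are $8A_1$ and $4A_2$ \cite[Chapter 8]{Do}. Corollary~\ref{C:cover} excludes the first.
\end{proof}

\section{The homology of the strata}\label{S:homology}

\subsection{Matched subsets}
Let $\mP$ be a locally closed subset of $\mM(X,k)$, and let $\mO$ be an open set in which $\mP$ is closed. We say that $\mP$ is \emph{matched} if
\[
H_*(\mO^{\itg},\mO^{\itg}\setminus\mP;\Z)\to H_*(\mO,\mO\setminus\mP;\Z)
\]
is an isomorphism. By excision, this does not depend on $\mO$. If $\mQ$ is closed in $\mP$ and two of the sets $\mP$, $\mQ$, $\mP\setminus\mQ$ are matched, then so is the third, by the exact sequence of a triple. The definition does not require $\mP$ to be a submanifold, nor to be transverse to the integrable part.

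Let $\mS_\mu$ be the set of points of type $\mu$. It is the difference of the open sets defined by $\{\nu\subset\mu\}$ and $\{\nu\subsetneq\mu\}$. By Proposition~\ref{P:blowup}, a stratum of $\mM(X,k)$ is matched if and only if the stratum of the same type in $\mM(\tX)$ is. So we may speak of matched types.

\begin{lemma}\label{L:bundle}
Let $\mS\subset\mM(X)$ be a matched stratum. Let $\mP$ be a subbundle, over $\mS$, of the $X$-bundle $\mM(X,1)\to\mM(X)$, whose fiber is $X$, an oriented embedded sphere, or a point. Then $\mP$ is matched.
\end{lemma}

\begin{proof}
Oriented submanifolds of $X$ form an absolute neighborhood retract. So $\mP$ extends to a subbundle $\widehat{\mP}$ over an open set $\mO$ in which $\mS$ is closed. The new fibers need not be holomorphic. Let $r$ be their codimension. A fiberwise tubular neighborhood and the relative Thom isomorphism identify the relative homology along $\mP$ with $H_{*-r}(\widehat{\mP},\widehat{\mP}\setminus\mP)$. The pair $(\widehat{\mP},\widehat{\mP}\setminus\mP)$ is a bundle over $(\mO,\mO\setminus\mS)$, with trivial monodromy on the homology of the fiber. The whole construction restricts to $\mO^{\itg}$, and we conclude by comparing Serre spectral sequences.
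\end{proof}

\subsection{Induction on the second Betti number}

\begin{proof}[Proof of Theorem~\ref{T:main}(b)]
By Lemma~\ref{L:types}(3), $\mM(X)_{\fo}$ is a directed union of open sets with finitely many strata. It is therefore enough to prove that every type is matched. We use induction on $b_2(X)$.

For $\cp^2$ there is one type, which is matched by Gromov's theorem. If $b_2=2$, each type $\mu$ is generated by a fiber and a section of least square. The open sets defined by $\{\nu\subset\mu\}$ and $\{\nu\subsetneq\mu\}$ are then empty or of the form $\mM(X)_a$. They are matched by~\eqref{E:BSymp}, because $\mJ^{\itg}(\om)$ is weakly contractible for every rational ruled surface \cite[Theorem 1.1]{AGK}.

Now let $b_2\geq3$, and let $\mu$ be the type of some $J\in\mA(X)$. Let $E$ be a good exceptional curve. In the case $4A_2$ of Proposition~\ref{P:good}, take instead $E=-K-Z_1-Z_2$, where $Z_1,Z_2$ form one component; this is a curve by the proof of that proposition. Write $X$ as the blow-up of $X'$ with exceptional class $E$. Let $\mu'$ be the projection of $\mu$ to $H_2(X')$. Let $Z_i$, for $1\leq i\leq r\leq2$, be the special curves meeting $E$, and put $C_i=Z_i+E$.

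If no pair $(J',x)$ has type $\mu$, then $\mu$ is matched. Otherwise $\mu'$ is a type, and by Lemma~\ref{L:point} the $C_i$ are among its negative curves. Consider
\[
\mP(\mu,E)=\{(J',x)\mid\mu(J')=\mu',\ x\in C_i\text{ for all }i\leq r\}\subset\mM(X',1).
\]
The curves $C_i$ vary continuously over $\mS_{\mu'}$, since they are unique and cannot break there. If $E$ is good, $\mP(\mu,E)$ is a subbundle with fiber $X'$, the sphere $C_1$, or the single point $C_1\cap C_2$. In the case $4A_2$, it is a disjoint union of two sections by Corollary~\ref{C:cover}(2). By induction and Lemma~\ref{L:bundle}, it is matched in every case.

By Lemma~\ref{L:point}, $\mP(\mu,E)$ is a finite union of strata. The type of each contains all special curves of $\mu$, so it contains $\mu$. Consequently, if $\mu$ is not matched, then $\mP(\mu,E)$ contains a strictly larger type that is not matched. This type occurs in $\mM(X)$, it has $E$ as a curve, and it projects to $\mu'$.

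Suppose that an unmatched type exists. Repeat this step, keeping the same $E$ as long as it is good. We obtain an infinite strictly increasing sequence of unmatched types. While $E$ is unchanged, so is $\mu'$, and only finitely many types lie over $\mu'$. Hence infinitely many types in the sequence have an exceptional curve that is not good. This contradicts Lemma~\ref{L:bad}.
\end{proof}

\section{Low homotopy groups for seven and eight points}\label{S:pi1}

\subsection{Complements of exceptional curves in families}
Let $X$ be $X_6$ or $X_7$. Let $B$ be an open ball of dimension at most three, and let $(J_b)_{b\in B}$ be a smooth family in $\mA(X)$ without special curves. Each exceptional class sweeps out a submanifold of $B\times X$. Call the family \emph{generic} if these submanifolds are in general position. Let $T$ be their complement, and let $T_V$ be the part of $T$ over $V\subset B$. Call $v\in B$ \emph{nodal} if the exceptional curves of $J_v$ are in general position in $X$. In a generic family, nodal points are dense by Sard's theorem. The next lemma is an argument of Zariski--van Kampen type.

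\begin{lemma}\label{L:ZvK}
For a generic family and a nodal point $v$, the inclusion $T_v\subset T$ is $2$-connected.
\end{lemma}

\begin{proof}
Fix $b\in B$. No four exceptional curves of $J_b$ meet, since $\dim(B\times X)<8$. Two of them have intersection number at most two. If equality holds, their sum is $-K$, so no third one passes through their common points. Thus general position fails only at finitely many points $x$. At each of them, either $r=3$ curves meet pairwise transversally, or $r=2$ curves are tangent.

Choose a neighborhood $O\subset B\times X$ of $(b,x)$ such that $T\cap O$ is homotopy equivalent to an $r$-torus. Choose a small bidisc $\Delta\times\Delta'$ around $x$, in coordinates $(z,w)$ depending on the parameter, in which the $r$ curves are graphs over $\Delta$. For $r=3$ we can make them affine lines. Indeed, take two of them as axes, write the third as $w=g(z)$, replace $z$ by $g(z)-g(0)$, and make a linear change of coordinates. Finally, take a small ball $V\ni b$, so that each $N=V\times\Delta\times\Delta'$ lies in the corresponding $O$, and the family of curves over $V$ is trivial outside the bidiscs.

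For nodal $v\in V$, consider
\begin{equation}\label{E:local}
\pi_1(T_v\cap N)\to\pi_1(T\cap N)\to\pi_1(T\cap O)=\Z^r .
\end{equation}
The first two groups are generated by $r$ meridians lying in any one disc $\{(v,z)\}\times\Delta'$ that meets the curves in distinct points. This is because, off a subset of codimension two of the contractible base $\Delta$ or $V\times\Delta$, we have a bundle of punctured discs, with a section that extends over the whole base. The first group is also abelian. For $r=2$, take the disc near a node; for $r=3$, it is the group of three lines in general position. Hence both maps in~\eqref{E:local} are isomorphisms.

Van Kampen's theorem now gives $\pi_1(T_v)\cong\pi_1(T_V)$. Moreover, $T_V\to T$ factors up to homotopy through the space obtained from $T_v$ by attaching each $T\cap O$ along $T_v\cap N$. The maps $T_v\cap N\to T\cap O$ are $2$-connected, since tori are aspherical. So $\pi_2(T_v)$ and $\pi_2(T_V)$ have the same image in $\pi_2(T)$.

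The balls $V$ form a basis of $B$. Hence $T$ is the homotopy colimit of the $T_V$, over a poset whose nerve is equivalent to $B$ and so is contractible~\cite{DI}. Nested balls share a nodal point, so all transition maps are bijective on $\pi_1$. It follows that $\pi_1(T_V)\cong\pi_1(T)$. Passing to universal covers, the spectral sequence of the homotopy colimit shows that $\pi_2(T)$ is generated by the images of the groups $\pi_2(T_V)$. These images agree for overlapping balls, hence for all balls. So each of them is the whole of $\pi_2(T)$.
\end{proof}

\begin{proposition}\label{P:step}
Let $X$ be $X_6$ or $X_7$. Let $\mT\subset\mM(X,1)$ consist of the pairs $(J,x)$ such that $J$ has no special curve and $x$ lies on no exceptional curve. If $(\mM(X)_{-K},\mM(X)_{-K}^{\itg})$ is $2$-connected, then so is $(\mT,\mT^{\itg})$.
\end{proposition}

\begin{proof}
Take a map $(D^j,S^{j-1})\to(\mT,\mT^{\itg})$ with $j\leq2$. Its projection to $\mM(X)_{-K}$ can be compressed into the integrable part. The compressing homotopy gives a family over a $(j+1)$-ball $B$, integrable over an equatorial $j$-ball $B'$, such that our map factors through $(T,T_{B'})$. This persists under small perturbations of the family that stay integrable over $B'$.

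We can make the family generic over both balls. The exceptional curves through a point $x$ of a del Pezzo surface become $(-2)$-curves on its blow-up at $x$, and these impose independent conditions on the deformations of the blow-up~\cite{BW}. So the exceptional curves are in general position in the universal family of del Pezzo surfaces, and a generic integrable perturbation works over $B'$. Away from $B'$ we perturb $J$ freely.

For a nodal $v\in B'$, Lemma~\ref{L:ZvK} shows that $T_v\subset T_{B'}$ and $T_v\subset T$ are $2$-connected. Therefore $(T,T_{B'})$ is $2$-connected, and our map can be compressed.
\end{proof}

\subsection{Adding the remaining strata}

\begin{proof}[Proof of Theorem~\ref{T:main}(c)]
By part (a), \eqref{E:fibration} and Proposition~\ref{P:blowup}, the hypothesis of Proposition~\ref{P:step} holds for $X_6$. By Lemma~\ref{L:point} and Proposition~\ref{P:blowup}, the corresponding space $\mT$ is equivalent to $\mM(X_7)_{-K}$, compatibly with integrable parts. So the hypothesis holds for $X_7$ as well.

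Given a root $\alpha$ of $X_8$, write $X_8$ as the blow-up of $X_7$ with exceptional class $-K-\alpha$. The extra class of Lemma~\ref{L:point} is then $\alpha$. So the space $\mT$ for $X_7$ corresponds to the union of the strata of types $\mu_0$ and $\mu_0+\N\alpha$. Thus, in both cases of the theorem, a non-empty $\mM(X)_{\fo}$ contains an open set $\mO\supset\mS_{\mu_0}$ such that $(\mO,\mO^{\itg})$ is $2$-connected.

Take a map $f\colon D^j\to\mM(X)_{\fo}$, $j\leq2$, with integrable boundary values. Del Pezzo surfaces are the complement of a proper analytic subset in each Kuranishi space, so we may assume that the boundary lies in $\mS_{\mu_0}$. The structures with special curves $Z_1,\dots,Z_r$ form a co-oriented submanifold of codimension $\sum(2+2K\cdot Z_i)$; see~\cite{ALLP}. After a perturbation, $f$ therefore leaves $\mS_{\mu_0}$ only at finitely many points. At each of them it crosses transversally a stratum $\mS$ whose only special curve is a root.

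By the Thom isomorphism, the relative homology along each component of $\mS$ is non-zero. Since $\mS$ is matched, each component contains an integrable point. Through that point there is an integrable disc transverse to $\mS$~\cite{BW}. Slide each crossing along $\mS$ to such a point, so that $f$ maps a small disc around it onto the integrable disc. The rest of $D^j$ now maps to $\mO$, with boundary in $\mO^{\itg}$. It can be compressed into $\mO^{\itg}$ relative to its boundary, and this compresses $f$.
\end{proof}

\end{document}
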